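\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Short bars of rough Gaussian random fields]
{Short bars in the persistent homology of rough Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of short bars in the sublevel set barcode of a Gaussian random field on $[0,1]^d$ with smoothness index $0<H<2$, such as L\'evy's fractional Brownian motion or a Mat\'ern field. In every dimension $d$ and every degree $k<d$, the number of bars longer than $\eps$ is asymptotic to a positive constant times $\eps^{-d/H}$ if $H<1$, and times $\eps^{-d}(\log(1/\eps))^{-d/2}$ if $H=1$. For $1<H<2$ the order is $\eps^{-d(2-H)/H}$, and the coefficient is a multiple of the local time of the gradient at zero. The proof uses strong local nondeterminism to express the number of bars through local quantities.
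\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes how the topology of the sublevel sets of a function changes with the level. Its output is a barcode, a collection of intervals which record the levels at which homology classes appear and disappear. The study of barcodes of Gaussian random fields was initiated by Adler, Bobrowski, Borman, Subag and Weinberger \cite{ABBSW}. Laws of large numbers in growing windows are now available for point processes, cubical filtrations and stationary sequences; see e.g.\ \cite{HST18, HKMT22, T24}. A rough field can have infinitely many bars already in a bounded window, and the first question about its barcode is how fast the short bars accumulate.

We answer this question for continuous centered Gaussian fields $X=\{X(x):x\in\R^d\}$ with stationary increments of the form
\begin{equation}\label{X}
X(x)-X(0)=\int_{\R^d}(e^{ix\cdot\xi}-1)\sqrt{f(\xi)}\,\mathcal W(d\xi).
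\end{equation}
Here $\mathcal W$ is a Hermitian white noise, $f\ge0$ is even and $\int(1\wedge|\xi|^2)f(\xi)\,d\xi<\infty$. We assume that
\begin{equation}\label{f}
|f(\xi)-f_0(\xi)|\le C|\xi|^{-d-2H-\beta}\quad\text{for }|\xi|\ge1,
\qquad f_0(\xi)=A(\xi/|\xi|)\,|\xi|^{-d-2H},
\end{equation}
where $0<H<2$, $\beta>0$ and $A$ is a positive even $C^1$ function on the unit sphere. Examples are L\'evy's fractional Brownian motion, for which $H<1$ and $f(\xi)=C|\xi|^{-d-2H}$, and the Mat\'ern field, for which $f(\xi)=(1+|\xi|^2)^{-H-d/2}$. Let $N_k(X,\eps)$ be the number of finite bars of degree $k$ and length greater than $\eps$ in the barcode of $X$ on $D=[0,1]^d$.

Regularity alone gives upper bounds for this number. It is $O(\eps^{-d})$ for Lipschitz functions \cite{CEHM10}, and $O(\eps^{-d/m})$ for functions in $W^{m,p}$ with $mp>d$ \cite{BPPPSS}. Perez \cite{P20a} showed that the growth exponent of an $a$-H\"older function is at most $d/a$, with equality for Baire generic functions; related unpublished work of Baryshnikov and Weinberger is described in \cite{B19}. These results give no lower bound for a particular random field.

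Exact asymptotics are known for processes of one variable. Picard \cite{P08} proved, in the language of trees, that $N_0(X,\eps)\sim c\,\eps^{-1/H}$ a.s.\ for fractional Brownian motion on an interval. The Brownian barcode was studied in detail by Chazal and Divol \cite{CD18} and by Baryshnikov \cite{B19}. Perez \cite{P20b, P21} treated semimartingales and stable processes, and studied the zeta function formed from the bar lengths. These works use the order of the real line, which identifies bars with successive oscillations. We know of no corresponding result for $d\ge2$, even for L\'evy's Brownian motion in degree $0$.

The main difficulty in higher dimensions is that the pairing of births with deaths is not local. Restricting $X$ to small cubes does not remove the difficulty, because it creates critical points on the faces of the cubes, and for $H\ge1$ these are more frequent than the true ones. We use strong local nondeterminism (LND), a property which goes back to Berman \cite{B73} and Pitt \cite{P78} and is normally applied to local times; see \cite{GH80, X08}. It shows that a long lattice path along which $X$ decreases is very unlikely to have a small total drop. The differential of a discrete Morse complex is a sum over decreasing paths, and only paths with drop at most $\eps$ matter for $N_k(X,\eps)$. We can therefore cut the Morse complex into blocks without cutting the domain.

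Our main result is Theorem \ref{thm:main}. It states that for all $d\ge1$ and $0\le k\le d-1$ there is a constant $0<c_k<\infty$ such that, as $\eps\to0$,
\begin{equation}\label{intro}
\begin{aligned}
\eps^{d/H}N_k(X,\eps)&\to c_k &&\text{if }0<H<1,\\
\eps^{d}(\log(1/\eps))^{d/2}N_k(X,\eps)&\to c_k &&\text{if }H=1,\\
\eps^{d(2-H)/H}N_k(X,\eps)&\to c_kL &&\text{if }1<H<2,
\end{aligned}
\end{equation}
where $L$ is the local time of $\nabla X$ at $0$ on $D$. The convergence holds in $L^1(\P)$. For $H\ne1$ it also holds a.s., with a power saving in the remainder. The first line extends Picard's theorem to all dimensions and degrees. The other two show that the order $\eps^{-d/H}$ suggested by regularity is wrong for $H\ge1$. We also prove that $L>0$ exactly when $X$ has a critical point in $D$ (Theorem \ref{thm:pos}), and we find all $q$ for which the $q$-th powers of the bar lengths are summable (Corollary \ref{cor:total}).

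Section 2 collects the facts about barcodes that we need. Section 3 contains the LND estimates and the covariance estimates at small scales. In Section 4 we study the local time of the gradient and prove a law of large numbers for local functionals. In Section 5 we reduce the number of bars to such functionals, and in Section 6 we prove \eqref{intro}.

\section{Preliminaries}

We first fix notation, and then recall how barcodes are computed from matrices. Conditions \eqref{X} and \eqref{f} are assumed throughout. The degree $k\in\{0,\dots,d-1\}$ and a coefficient field $\F$ for homology are fixed. Positive constants $C,c$ may depend on these data and may change from line to line. The exponent $\beta>0$ may be decreased finitely many times. We write $\|\cdot\|$ for the maximum norm and $e_1,\dots,e_d$ for the standard basis of $\R^d$. Put $\alpha=(H-1)^+$, $\gamma=d(1-\alpha)/H$ and
\[
\sigma_h=\begin{cases}h^{-\alpha}&\text{if }H\ne1,\\ \sqrt{\log(1/h)}&\text{if }H=1,\end{cases}
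\qquad
\omega_h=\begin{cases}h&\text{if }H\ne1,\\ 1/\log(1/h)&\text{if }H=1,\end{cases}
\qquad
\Phi(h)=(h\sigma_h)^{-d}.
\]
The mesh $h$ is always smaller than a suitable constant. In particular, $1\le\sigma_h\le1/\omega_h$ and $h\sigma_h\le\omega_h^{c}$. The normalization in \eqref{intro} is division by $\Psi(\eps)=\Phi(\eps^{1/H})$.

Every continuous $g:D\to\R$ has a barcode in degree $k$, associated with the spaces $H_k(\{g\le s\};\F)$, $s\in\R$. The only infinite bar is in degree $0$, and the number $N_k(g,\eps)$ of finite bars longer than $\eps>0$ is finite. The stability theorem states that the bottleneck distance between the barcodes of $g$ and $g'$ is at most $\sup_D|g-g'|$; see \cite{CEH07, CSGO16}. Consequently,
\begin{equation}\label{stab}
N_k(g,\eps+2\delta)\le N_k(g',\eps)\quad\text{if }\sup_D|g-g'|\le\delta.
\end{equation}

The hyperplanes $x_i\in h\Z$ and $x_i-x_j\in h\Z$ cut out the Freudenthal triangulation of $\R^d$, with vertex set $h\Z^d$. Two vertices are adjacent if they differ by $\pm he$ with $e\in\{0,1\}^d\setminus\{0\}$. Every $d$-simplex has an edge parallel to each $e_i$. We orient the simplices in a translation invariant way. When $1/h$ is an integer, let $\mathscr T_h$ be the induced triangulation of $D$ and let $X_h$ be the piecewise linear (PL) interpolation of $X$ on it. The triangulation $\mathscr T_{h/2}$ subdivides $\mathscr T_h$, and its new vertices are the midpoints of the edges of $\mathscr T_h$.

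If $g$ is PL on $\mathscr T_h$, its barcode is that of the simplicial chain complex in which a simplex $b$ enters at the level $g(b)=\max_b g$; see \cite{EH10}. Consider more generally a finite-dimensional chain complex with a basis whose elements $b$ have levels $g(b)$, and whose differential does not raise levels. Let $M$ be the matrix of the differential from degree $k+1$ to degree $k$. As in \cite{ZC05, UZ16}, we encode the levels by a formal variable $t$. Let $\mathcal O$ be the valuation ring of series $\sum a_it^{\lambda_i}$ with $a_i\in\F$ and $0\le\lambda_i\uparrow\infty$. The valuation of a series is its least exponent with nonzero coefficient. Set
\[
\widetilde M=\big(M_{b'b}\,t^{g(b)-g(b')}\big)_{b',b}.
\]
By the normal form theorem \cite{B94, ZC05}, triangular changes of basis turn $M$ into the matrix of a partial matching of basis elements. The finite bars of degree $k$ are the nonempty intervals $[g(b'),g(b))$ with $b'$ matched to $b$. Hence $\widetilde M$ is equivalent over $\mathcal O$ to a diagonal matrix whose nonzero entries are $t^{\lambda_i}$, and the positive $\lambda_i$ are the lengths of these bars.

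For any matrix $B$ over $\mathcal O$, define
\[
\rho_\eps(B)=\min\{\rank(B+E):\text{all entries of $E$ have valuation}>\eps\},
\]
where the rank is taken over the fraction field. This number is invariant under equivalence. For a diagonal matrix with nonzero entries $t^{\lambda_i}$ it equals $\#\{i:\lambda_i\le\eps\}$. Indeed, $E$ can remove the other entries, while the principal minor of $B+E$ on these indices has valuation $\sum_{\lambda_i\le\eps}\lambda_i$ and so is nonzero. Therefore
\begin{equation}\label{rank}
N_k(g,\eps)=\rank M-\rho_\eps(\widetilde M).
\end{equation}
We will use three properties of $\rho_\eps$:
\begin{enumerate}
\item[(R1)] It is unchanged by adding entries of valuation $>\eps$.
\item[(R2)] It changes by at most $j$ if $j$ columns are altered.
\item[(R3)] It is additive over the blocks of a block diagonal matrix.
\end{enumerate}
The first two follow from the definition. The third holds because every matrix over a valuation ring is equivalent to a diagonal one.

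\section{Local nondeterminism}

In this section we describe $X$ at the scale $h$. For $z,y\in\R^d$, let
\[
Y_z(y)=h^{-H}\big(X(z+hy)-X(z)\big),\qquad
p_z=(Y_z(e_i))_{i=1}^d,\qquad U_z(y)=Y_z(y)-p_z\cdot y.
\]
The field $Y_z$ has a representation \eqref{X} with spectral density $f_h(\xi)=h^{-d-2H}f(\xi/h)$, and
\begin{equation}\label{fh}
|f_h(\xi)-f_0(\xi)|\le Ch^\beta|\xi|^{-d-2H-\beta}\quad\text{for }|\xi|\ge h.
\end{equation}
We need strong LND only on lattices, where it has a short Fourier analytic proof.

\begin{proposition}\label{prop:LND}
There is $c>0$ such that, for all $n\ge1$, all distinct $y^1,\dots,y^n\in\Z^d\setminus\{0\}$ and all $a\in\R^n$,
\[
\Var\Big(\sum_{j=1}^na_jY_z(y^j)\Big)\ge c\sum_{j=1}^na_j^2.
\]
In particular, $(Y_z(y^1),\dots,Y_z(y^n))$ has a density bounded by $C^n$.
\end{proposition}

\begin{proof}
The variance equals $\int|\sum_ja_j(e^{iy^j\cdot\xi}-1)|^2f_h(\xi)\,d\xi$. By \eqref{fh}, $f_h\ge c$ on $[2\pi,4\pi]^d$. Restrict the integral to this cube and apply Parseval's identity.
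\end{proof}

It follows that the values of $X$ on $h\Z^d$ are a.s.\ distinct. A \emph{descending path} with $\ell$ steps is a sequence $v_0,\dots,v_\ell$ of successively adjacent vertices such that $X(v_0)>\dots>X(v_\ell)$. Its \emph{drop} is $X(v_0)-X(v_\ell)$. The following count is familiar for independent labels (see e.g.\ \cite{NO08}). Here LND takes the place of independence.

\begin{corollary}\label{cor:path}
Let $T>0$ and $\ell\ge1$. The probability that a given vertex starts a descending path with $\ell$ steps and drop at most $Th^H$ is at most $(CT)^\ell/\ell!$.
\end{corollary}

\begin{proof}
There are at most $C^\ell$ self-avoiding paths with $\ell$ steps from the vertex. For each of them, the rescaled values must lie in $\{0>s_1>\dots>s_\ell\ge-T\}$. This set has volume $T^\ell/\ell!$, and the density is at most $C^\ell$.
\end{proof}

When $H>1$, the field $X$ is $C^1$. Its gradient $G=\nabla X$ is stationary and satisfies $\E|G(x)-G(y)|^2\le C|x-y|^{2\alpha}$. Let $G^\lambda$ be the part of $G$ which comes from the frequencies $|\xi|>\lambda$.

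\begin{lemma}\label{lem:two}
Let $H>1$, $\lambda\ge1$ and $|x-y|\le\sqrt d/\lambda$. Then $G^\lambda(x)+G^\lambda(y)$ and $G^\lambda(x)-G^\lambda(y)$ are independent, with covariance matrices at least $c\lambda^{-2\alpha}I$ and $c|x-y|^{2\alpha}I$, respectively. Consequently, for distinct $x,y\in D$, the vector $(G(x),G(y))$ has covariance matrix $\Gamma_{x,y}\ge c|x-y|^{2\alpha}I$ and density at most $C|x-y|^{-d\alpha}$.
\end{lemma}

\begin{proof}
The sum and the difference are uncorrelated because $f$ is even. With $w=x-y$, their variances in a unit direction $u$ are
\[
4\int_{|\xi|>\lambda}\cos^2(w\cdot\xi/2)(u\cdot\xi)^2f(\xi)\,d\xi
\quad\text{and}\quad
4\int_{|\xi|>\lambda}\sin^2(w\cdot\xi/2)(u\cdot\xi)^2f(\xi)\,d\xi.
\]
Choose $\lambda_0\ge1$ such that $f\ge f_0/2$ for $|\xi|>\lambda_0$, and restrict both integrals to $|\xi|>\lambda_0\lambda$. Substitute $\xi=\lambda\zeta$ in the first and, for $w\ne0$, $\xi=\zeta/|w|$ in the second. This gives the factors $\lambda^{-2\alpha}$ and $|w|^{2\alpha}$. The remaining integrals, restricted to $|\zeta|>\lambda_0\sqrt d$, are positive continuous functions of $(u,\lambda w)$ and $(u,w/|w|)$, which range over compact sets. The last assertion follows because $G-G^1$ is independent of $G^1$.
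\end{proof}

Fix an integer $R\ge2$. Since $U_z$ vanishes at $0,e_1,\dots,e_d$, we also write $U_z$ for the vector of its values on $B_R=\{-R,\dots,R\}^d\setminus\{0,e_1,\dots,e_d\}$. The pair $(p_z,U_z)$ determines $Y_z$ on $\{-R,\dots,R\}^d$. Put
\[
P_z=p_z/\sigma_h,\qquad W_z=(P_z,U_z).
\]
The coordinates of $p_z$ and $U_z$ have the spectral multipliers
\[
e^{i\xi_j}-1\qquad\text{and}\qquad m_y(\xi)=e^{iy\cdot\xi}-1-\sum_{j=1}^dy_j(e^{i\xi_j}-1).
\]
We say that these have order $\nu=1$ and $\nu=2$, respectively. A multiplier $m$ of order $\nu$ satisfies $|m|\le R^C(1\wedge|\xi|)^\nu$ and $|\nabla m|\le R^C(1\wedge|\xi|)^{\nu-1}$. The covariance of two coordinates, at $z$ and $z'$, is
\begin{equation}\label{cov}
\int_{\R^d}e^{i(z-z')\cdot\xi/h}\,m(\xi)\overline{m'(\xi)}\,f_h(\xi)\,d\xi.
\end{equation}

We now define the limiting covariance matrix $\Sigma$ of $W_z$. For $H<1$, it is given by \eqref{cov} with $z=z'$ and with $f_0$ in place of $f_h$. For $H\ge1$, the same formula defines a matrix $\Sigma_U$ for the coordinates of $U_z$, and we set $\Sigma=\Gamma\oplus\Sigma_U$, where
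\[
\Gamma=\int_{\mathbb S^{d-1}}\theta\theta^{\mathsf T}A(\theta)\,d\theta\quad\text{if }H=1,
\qquad \Gamma=\Cov(G(0))\quad\text{if }H>1.
\]
The proof of Proposition \ref{prop:LND} applies to $f_0$. The linear map from $(p_z,U_z)$ to the values of $Y_z$ has norm at most $R^C$. Hence in all cases
\begin{equation}\label{Sigma}
R^{-C}I\le\Sigma\le R^CI.
\end{equation}

\begin{lemma}\label{lem:cov}
The following estimates hold entry by entry.
\begin{enumerate}
\item[(i)] $\Cov(W_z)=\Sigma+O(R^C\omega_h^\beta)$.
\item[(ii)] Suppose that $|z-z'|\ge h^{1/2}$ if $H\ne1$, and $|z-z'|\ge\omega_h^{3/4}$ if $H=1$. Then $\Cov(W_z,W_{z'})=O(R^C\omega_h^\beta)$, except for the block $\Cov(P_z,P_{z'})$ when $H>1$.
\item[(iii)] If $H>1$ and $|x-z|\le dRh$, then $P_z-G(x)$ has standard deviation at most $R^Ch^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) holds because the $i$-th coordinate of $P_z$ is the average of $\partial_iX$ over $[z,z+he_i]$. It also gives (i) for the block $\Cov(P_z)$ when $H>1$.

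Let $s$ be the sum of the orders of $m$ and $m'$ in \eqref{cov}. Suppose first that $s>2H$, and take $\beta<\min(1,s-2H)$. Using \eqref{fh} on $|\xi|\ge h$ and scaling on $|\xi|\le h$, we get
\begin{equation}\label{L1}
\int(1\wedge|\xi|)^s|f_h-f_0|\,d\xi\le Ch^\beta+h^{s-2H}\int_{|\xi|\le1}|\xi|^s(f+f_0)\,d\xi\le Ch^\beta.
\end{equation}
So $f_h$ may be replaced by $f_0$. For $|\eta|\le1$, the function $J=m\overline{m'}f_0$ satisfies
\[
\int|J(\xi+\eta)-J(\xi)|\,d\xi\le2\int_{|\xi|\le3|\eta|}|J|+|\eta|\int_{|\xi|\ge|\eta|}|\nabla J|\le R^C|\eta|^\beta.
\]
Taking $\eta=\pi w/|w|^2$ gives $|\widehat J(w)|\le R^C|w|^{-\beta}$ for $|w|\ge\pi$. In (ii) we have $|z-z'|/h\ge h^{-1/2}$. This proves (i) and (ii) for $H<1$, and for the $U$--$U$ entries in all cases.

For $H\ge1$ and any $z,z'$, the $P$--$U$ entries are bounded by $R^C\sigma_h^{-1}\int(1\wedge|\xi|)^3f_h$. If $H=1$, the integral is bounded by \eqref{L1}. If $H>1$, choose $s'$ with $1+H<s'<\min(3,2H)$. Then
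\[
\sigma_h^{-1}\int(1\wedge|\xi|)^3f_h\,d\xi\le h^{s'-1-H}\int|\xi|^{s'}f\,d\xi\le Ch^{s'-1-H}.
\]

The $P$--$P$ entries for $H=1$ remain. In \eqref{cov}, the regions $|\xi|\le h$ and $|\xi|\ge1$ contribute $O(1)$. On the rest, replacing $m\overline{m'}f_h$ by $\xi_i\xi_jf_0$ costs $O(1)$ by \eqref{fh}. After rescaling,
\[
\Cov(p_{z,i},p_{z',j})=\int_{1\le|\xi|\le1/h}e^{i(z-z')\cdot\xi}\,\xi_i\xi_jf_0(\xi)\,d\xi+O(1).
\]
For $z=z'$ the integral equals $\Gamma_{ij}\sigma_h^2$. For $z\ne z'$ it is $O(|z-z'|^{-1})$, since the total variation of $\xi_i\xi_jf_0(\xi)\mathbf 1_{\{1\le|\xi|\le1/h\}}$ is bounded uniformly in $h$. Division by $\sigma_h^2=1/\omega_h$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:one}
Let $R=2$. For all $I\subset\{1,\dots,d\}$ and $\lambda\ge0$,
\[
\P\big\{|p_{z,i}|\le2\|U_z\|\text{ for all }i\in I,\ \|U_z\|\ge\lambda\big\}\le C\sigma_h^{-|I|}e^{-c\lambda^2}.
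\]
\end{corollary}

\begin{proof}
By \eqref{Sigma} and Lemma \ref{lem:cov}(i), the density of $W_z$ is at most $Ce^{-c|w|^2}$. Given $U_z=u$, the event confines each $P_{z,i}$, $i\in I$, to an interval of length $4\|u\|/\sigma_h$. Integrating gives the bound.
\end{proof}

\section{Local time of the gradient and local functionals}

This section identifies the random factor in \eqref{intro}, and shows that it governs every local functional which vanishes where the slope of $X$ is large. For $H>1$ and $\delta>0$, put
\[
K_\delta=\delta^{-d}\mathbf 1_{[-\delta/2,\delta/2]^d},\qquad L_\delta=\int_DK_\delta(G(x))\,dx.
\]
We write $\phi_S$ for the centered Gaussian density with covariance matrix $S$. It satisfies
\begin{equation}\label{flat}
0\le\phi_S(0)-\phi_S(w)\le\phi_S(0)\min(1,w\cdot S^{-1}w).
\end{equation}
The next lemma is the usual second moment construction of a local time \cite{GH80}.

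\begin{lemma}\label{lem:L}
Let $H>1$. There is a random variable $L\ge0$ such that $\E(L_\delta-L)^2\le C\delta^\beta$ for $\delta\le1$, and $\E L>0$.
\end{lemma}

\begin{proof}
Let $\delta',\delta''\le\delta$. By Lemma \ref{lem:two} and \eqref{flat},
\[
\big|\E[K_{\delta'}(G(x))K_{\delta''}(G(y))]-\phi_{\Gamma_{x,y}}(0)\big|\le C|x-y|^{-d\alpha}\big(\delta|x-y|^{-\alpha}\big)^\beta.
\]
This is integrable over $D^2$ for small $\beta$. Expanding the square gives $\E(L_\delta-L_{\delta'})^2\le C\delta^\beta$, so $L_\delta$ converges in $L^2(\P)$. The limit has mean $\phi_\Gamma(0)>0$.
\end{proof}

We call $L$ the local time of $\nabla X$ at $0$ on $D$.

\begin{theorem}\label{thm:pos}
Let $1<H<2$. Almost surely, $L>0$ if and only if $\nabla X$ has a zero in $D$.
\end{theorem}

\begin{proof}
If $G$ has no zero in $D$, then $L_\delta=0$ for small $\delta$. For the converse, write $G=\sum_{j\ge0}G_j$, where $G_0$ comes from the frequencies $|\xi|\le1$ and $G_j$ from $2^{j-1}<|\xi|\le2^j$. These fields are smooth and independent. Let $\mathscr F_n=\sigma(G_0,\dots,G_n)$. For a closed dyadic cube $Q\subset D$ of side $2^{-j}$, put
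\[
Z_j(Q)=2^{j\alpha}\sup_Q\big(|G_j|+2^{-j}|\nabla G_j|\big).
\]
Each derivative of $2^{j\alpha}G_j(2^{-j}\,\cdot)$ has variance bounded uniformly in $j$. By Sobolev embedding and Gaussian concentration, $\E e^{Z_j(Q)}\le C$. There are $2^{nd}$ nested sequences $Q_0\supset\dots\supset Q_n$, where $Q_j$ has side $2^{-j}$. By independence and the Borel--Cantelli lemma, there is a constant $C_1$ such that a.s., for all large $n$ and all these sequences,
\begin{equation}\label{avg}
\sum_{j\le n}Z_j(Q_j)\le C_1n.
\end{equation}
In particular, $\sum G_j$ converges uniformly on $D$.

Suppose that $G(x)=0$, and choose nested cubes $Q_j\ni x$. Let $a=\min(\alpha,1-\alpha)$. For $y\in Q_n$,
\[
\Big|\sum_{j\le n}G_j(y)\Big|\le\sum_{j\le n}|G_j(y)-G_j(x)|+\sum_{j>n}|G_j(x)|\le\sqrt d\,2^{-n\alpha}S_n,
\]
where $S_n=\sum_j2^{-a|j-n|}Z_j(Q_j)$. By \eqref{avg}, for all large $N$,
\[
\sum_{n\le N}S_n\le C\sum_{j\le2N}Z_j(Q_j)+C\sum_{j>2N}2^{-aj/2}Z_j(Q_j)\le C_2N,
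\]
with $C_2$ deterministic. Thus $S_n\le2C_2$ for infinitely many $n$. Let $E_n\in\mathscr F_n$ be the event that $|\sum_{j\le n}G_j|\le2C_2\sqrt d\,2^{-n\alpha}$ on some dyadic cube $Q\subset D$ of side $2^{-n}$. We have shown that, a.s., if $G$ has a zero in $D$, then $E_n$ occurs infinitely often.

On $E_n$, take the first such cube $Q$ in a fixed order, and let $J_\delta=\int_QK_\delta(G(y))\,dy\le L_\delta$. The field $G^{2^n}$ is independent of $\mathscr F_n$, and its covariance at a point is comparable to $2^{-2n\alpha}I$. By Lemma \ref{lem:two}, for $\delta\le2^{-n\alpha}$,
\[
\E[J_\delta\mid\mathscr F_n]\ge c\,2^{-nd(1-\alpha)},\qquad
\E[J_\delta^2\mid\mathscr F_n]\le C2^{nd\alpha}\int_{Q^2}\frac{dy\,dy'}{|y-y'|^{d\alpha}}\le C2^{-2nd(1-\alpha)}.
\]
The Paley--Zygmund inequality gives $\P\{L_\delta\ge c\,2^{-nd(1-\alpha)}\mid\mathscr F_n\}\ge c$ on $E_n$. Letting $\delta\to0$, we get $\P\{L>0\mid\mathscr F_n\}\ge c$ on $E_n$, with $c$ independent of $n$. By L\'evy's zero--one law, $L>0$ a.s.\ on $\limsup E_n$.
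\end{proof}

From now on, let $\Lambda=1$ if $H\le1$ and $\Lambda=L$ if $H>1$. We will compare Gaussian densities in growing dimension by the following elementary bound.

\begin{lemma}\label{lem:dens}
Let $S,S'$ be positive definite $n\times n$ matrices. If the operator norm of $S^{-1/2}S'S^{-1/2}-I$ is at most $\tau\le1/(8n)$, then $|\phi_{S'}-\phi_S|\le Cn\tau\,\phi_{(1+1/n)S}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may take $S=I$. Then $|\log(\phi_{S'}/\phi_I)(w)|\le\tau(n+|w|^2)$, so
\[
|\phi_{S'}-\phi_I|(w)\le C\tau(n+|w|^2)e^{|w|^2/(8n)}\phi_I(w).
\]
Now use $\phi_I(w)\le\sqrt e\,e^{-|w|^2/(4n)}\phi_{(1+1/n)I}(w)$.
\end{proof}

\begin{proposition}\label{prop:LLN}
There is $\kappa>0$ with the following property. Let $F:\R^d\times\R^{B_R}\to[-1,1]$ be a Borel function such that $F(p,u)=0$ whenever $\|p\|>2\|u\|$. Then there is a number $a$, depending only on $F$ and $f_0$, such that
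\[
\E\Big|\sigma_h^d\int_DF(p_{z(x)},U_{z(x)})\,dx-a\Lambda\Big|\le\omega_h^\kappa
\]
whenever $2\le R\le\omega_h^{-\kappa}$ and $z(\cdot)$ is a deterministic Borel map with $|z(x)-x|\le dRh$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_h$ and $\omega=\omega_h$. For $H\ge1$, let $a_0=\int F(p,u)\phi_{\Sigma_U}(u)\,dp\,du$. Define
\[
a=\int F\phi_\Sigma\ \text{ if }H<1,\qquad a=\phi_\Gamma(0)a_0\ \text{ if }H=1,\qquad a=a_0\ \text{ if }H>1.
\]
By the support condition and \eqref{Sigma}, $|a|\le R^C$. Put $F_x=\sigma^dF(p_{z(x)},U_{z(x)})$. Let $\Lambda_x=1$ if $H\le1$ and $\Lambda_x=K_{1/\sigma}(G(x))$ if $H>1$, and set $V_x=F_x-a\Lambda_x$. In view of Lemma \ref{lem:L}, it suffices to prove that, for $\kappa$ small,
\begin{equation}\label{VV}
\int_{D^2}\big|\E[V_xV_{x'}]\big|\,dx\,dx'\le R^C\omega^\beta,
\end{equation}
with $C$ and $\beta$ independent of $\kappa$. Let $\beta_1\le1$ be the exponent in Lemma \ref{lem:cov}, taken to be at most $\alpha$ if $H>1$. Put $r=h^{\beta_1/4}$ if $H\ne1$, and $r=2\omega^{3/4}$ if $H=1$.

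Step 1. Suppose that $|x-x'|\ge r$. Then Lemma \ref{lem:cov}(ii) applies to $z=z(x)$ and $z'=z(x')$. Let $S=\Sigma\oplus\Sigma$ if $H\le1$. If $H>1$, let $S=\Gamma_{x,x'}\oplus\Sigma_U\oplus\Sigma_U$, with the coordinates ordered accordingly. By \eqref{Sigma} and Lemma \ref{lem:two}, $S\ge R^{-C}r^{2\alpha}I$. By Lemma \ref{lem:cov}, the covariance matrix of $(W_z,W_{z'})$ is $S+O(R^C\omega^{\beta_1})$, and its size is $n\le R^C$. For small $\kappa$, Lemma \ref{lem:dens} shows that the density $\phi$ of this vector satisfies
\begin{equation}\label{phi}
|\phi-\phi_S|\le R^C\omega^{\beta_1/2}\phi_{(1+1/n)S}.
\end{equation}
The analogous bound holds for $W_z$ alone. If $H<1$, we obtain at once
\begin{equation}\label{mom}
\E F_x=a+O(R^C\omega^\beta),\qquad \E[F_xF_{x'}]=a^2+O(R^C\omega^\beta).
\end{equation}

If $H\ge1$, a change of variables gives
\[
\E[F_xF_{x'}]=\int F(p,u)F(p',u')\,\phi(p/\sigma,u,p'/\sigma,u')\,dp\,du\,dp'\,du'.
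\]
Let $S_P$ be the block of $S$ belonging to $(P_z,P_{z'})$, and let $q=\phi_{S_P}(0)\le C|x-x'|^{-d\alpha}$. The variables $p,p'$ range over cubes of sides $4\|u\|$ and $4\|u'\|$. Each fixed moment of $\|u\|$ under the Gaussian laws in \eqref{phi} is at most $R^C$. Hence replacing $\phi$ by $\phi_S$ costs at most $qR^C\omega^{\beta_1/2}$. By \eqref{flat}, replacing $\phi_{S_P}(p/\sigma,p'/\sigma)$ by $q$ costs at most $qR^Cr^{-2\alpha}\sigma^{-2}$. Thus
\[
\E[F_xF_{x'}]=q\big(a_0^2+O(R^C\omega^\beta)\big).
\]
For $H=1$ we have $q=\phi_\Gamma(0)^2$. Together with the same computation at one point, this gives \eqref{mom} again.

For $H>1$, Lemma \ref{lem:cov}(iii) shows that \eqref{phi} remains true when $P_z$ is replaced by $G(x)$, or $P_{z'}$ by $G(x')$, or both. Also, $\Lambda_x=\sigma^dK_1(\sigma G(x))$ and $\int K_1=1$. The same computation therefore gives
\[
\E[F_x\Lambda_{x'}]=q\big(a_0+O(R^C\omega^\beta)\big),\qquad
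\E[\Lambda_x\Lambda_{x'}]=q\big(1+O(R^C\omega^\beta)\big).
\]
In all three cases the main terms cancel, and $|\E[V_xV_{x'}]|\le R^C\omega^\beta|x-x'|^{-d\alpha}$. This is integrable since $\alpha<1$.

Step 2. Suppose that $|x-x'|<r$. If $H\le1$, the first estimate in \eqref{mom}, applied to $|F|$, gives
\[
\E V_x^2\le2\sigma^d\E|F_x|+2a^2\le R^C\sigma^d.
\]
These pairs contribute at most $R^C(r\sigma)^d\le R^C\omega^\beta$ to \eqref{VV}.

If $H>1$, put $\lambda=\log(1/h)$. By Lemma \ref{lem:cov}, outside an event of probability at most $R^Ce^{-\lambda^2}$, we have $\|U_{z(x)}\|\le R^C\lambda$ and $|P_{z(x)}-G(x)|\le R^C\lambda/\sigma$. Then $V_x\ne0$ implies $|G(x)|\le R^C\lambda/\sigma$. The same holds at $x'$. Since $|V_x|\le R^C\sigma^d$, Lemma \ref{lem:two} gives
\[
\E|V_xV_{x'}|\le R^C\lambda^{2d}|x-x'|^{-d\alpha}+R^C\sigma^{2d}e^{-\lambda^2}.
\]
The integral of this over $|x-x'|<r$ is at most $R^Ch^\beta$, which proves \eqref{VV}.
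\end{proof}

\section{Localization of the number of bars}

We now reduce $N_k(X,\eps)$ to a functional covered by Proposition \ref{prop:LLN}. Only a fraction of order $\sigma_h^{-d}$ of the vertices of $\mathscr T_h$ contribute to the barcode, so every error must be bounded in terms of these vertices.

Let $g$ be PL on $\mathscr T_h$, and let $v$ be a vertex whose value differs from those of its neighbors. The \emph{lower star} of $v$ consists of the simplices having $v$ as their highest vertex. Let $\mathcal C(v)$ be their span, with the differential $\partial_0$ that keeps only the faces containing $v$. Its homology $\mathcal H_j(v)$ is the reduced homology in degree $j-1$ of the \emph{lower link}, the subcomplex of the link of $v$ spanned by the lower vertices. Its total dimension is at most $C$. We call $v$ \emph{critical} if $\mathcal H_*(v)\ne0$.

Let $I(v)=\{i:0<v_i<1\}$. We say that $g$ is \emph{steep} at $v$ if, for some $i\in I(v)$, the increments $g(w+he_i)-g(w)$ along the edges of the closed star of $v$ parallel to $e_i$ are all positive or all negative.

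\begin{lemma}\label{lem:steep}
If $g$ is steep at $v$, then $v$ is not critical.
\end{lemma}

\begin{proof}
Near $0$, the function $g(v+\cdot)-g(v)$ agrees with a positively homogeneous PL function $\varphi$ on the tangent cone of $D$ at $v$. This cone is the product of $\R e_i$ and a convex cone. By assumption, $\partial_i\varphi$ has constant sign and is bounded away from zero. So $\{\varphi<0\}$ is the region on one side of a continuous graph over a convex set, and it is contractible. It is also a cone without its apex. Hence it is homotopy equivalent to the part of the link where $g<g(v)$, which deformation retracts onto the lower link.
\end{proof}

The increments of $X_h$ near $v$ have the form $h^H(p_{v,i}+U_v(y+e_i)-U_v(y))$. Therefore, by Lemma \ref{lem:steep} and Corollary \ref{cor:one},
\begin{equation}\label{crit}
\P\{v\text{ is critical for }X_h\}\le C\sigma_h^{-|I(v)|}.
\end{equation}
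There are at most $Ch^{-j}$ vertices with $|I(v)|=j$, so
\begin{equation}\label{count}
\sum_v\sigma_h^{-|I(v)|}\le C\Phi(h),\qquad
\sum_{v\in\partial D}\sigma_h^{-|I(v)|}\le Ch\sigma_h\Phi(h).
\end{equation}

\begin{lemma}\label{lem:move}
Let $g_s$, $s_0\le s\le s_1$, be PL functions on $\mathscr T_h$ which agree at all vertices except $v$, with $g_s(v)=s$. Then $|N_k(g_{s_0},\eps)-N_k(g_{s_1},\eps)|\le C$ for all $\eps>0$. If every $g_s$ is steep at $v$, the two numbers are equal.
\end{lemma}

\begin{proof}
Apply \eqref{rank} to the simplicial chain complex. Only the columns of $\widetilde M$ belonging to simplices that contain $v$ depend on $s$, so the first assertion follows from (R2).

Assume steepness, and let $S$ be the finite set of values at the other vertices. For $s\notin S$, Lemma \ref{lem:steep} shows that the homology of the sublevel sets of $g_s$ does not change at the level $s$. Thus all finite endpoints of bars lie in $S$. Distinct barcodes with this property are separated in the bottleneck distance by a positive number depending only on $S$. By stability, the barcode is Lipschitz in $s$. It is therefore the same for all $s\notin S$, and then for all $s$.
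\end{proof}

\begin{proposition}\label{prop:ref}
There is a constant $C_0$ such that, whenever $1/h$ is an integer and $T\ge1$, there is a random variable $B\ge0$ with $\E B\le Ce^{-cT}\Phi(h)$ and
\[
N_k(X,s+\theta)\le N_k(X_h,s)+B,\qquad N_k(X_h,s+\theta)\le N_k(X,s)+B
\]
for all $s>0$, where $\theta=C_0\sqrt T\,h^H$.
\end{proposition}

\begin{proof}
Let $h_j=2^{-j}h$, $g_j=X_{h_j}$ and $\delta_j=j\sqrt T\,h_j^H$. For $j\ge1$, both $g_{j-1}$ and $g_j$ are PL on $\mathscr T_{h_j}$. Start from $g_{j-1}$. One vertex at a time, move the value from $g_{j-1}(v)$ to $g_j(v)$ at every vertex $v$ with $|g_j(v)-g_{j-1}(v)|>\delta_j$. The resulting function is uniformly within $\delta_j$ of $g_j$.

Consider a moved vertex $v$, and take $p_v,U_v$ at mesh $h_j$ with $R=2$. If $w=v+h_jy$ is a vertex of the closed star of $v$, then $g_j(w)=X(w)$, and $g_{j-1}(w)$ is the mean of $X(w\pm h_je)$ for some $e\in\{0,1\}^d$. Every intermediate function $g$ therefore satisfies
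\[
\big|h_j^{-H}(g(w)-X(v))-p_v\cdot y\big|\le\|U_v\|.
\]
Taking $w=v$ shows that $\|U_v\|>j\sqrt T$. Moreover, all the intermediate functions are steep at $v$ unless $|p_{v,i}|\le2\|U_v\|$ for all $i\in I(v)$.

Let $B_j$ count the vertices of $\mathscr T_{h_j}$ with $\|U_v\|>j\sqrt T$ and $|p_{v,i}|\le2\|U_v\|$ for all $i\in I(v)$. By Lemma \ref{lem:move} and \eqref{stab},
\[
N_k(g_j,s+2\delta_j)\le N_k(g_{j-1},s)+CB_j,
\]
and the same holds with $g_j$ and $g_{j-1}$ interchanged. By Corollary \ref{cor:one} and \eqref{count},
\[
\E B_j\le C\Phi(h_j)e^{-cTj^2}\le C2^{jd}\Phi(h)e^{-cTj^2}.
\]
Finally, $\sum_j\delta_j\le C\sqrt T\,h^H$ and $g_j\to X$ uniformly. Iterating and using \eqref{stab} once more gives the result with $B=C\sum_jB_j$.
\end{proof}

The next proposition is the central step. Its proof begins by reducing the chain complex to the critical vertices, as in algebraic Morse theory \cite{S06, MN13}.

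\begin{proposition}\label{prop:lattice}
There are a constant $m\ge1+1/H$ and real numbers $a_T$, the latter depending only on $T,f_0,k$ and $\F$, such that
\[
\E\Big|\frac{N_k(X_h,Th^H)}{\Phi(h)}-a_T\Lambda\Big|\le CT^{-\gamma-1}
\]
whenever $T$ is a large integer, $1/h$ is an integer and $T^{-4m}\le\omega_h\le T^{-m}$.
\end{proposition}

\begin{proof}
Put $\eps=Th^H$, $\ell=T^2$ and $R=T^{\lceil\gamma\rceil+3}$.

Step 1. The simplicial chain complex of $X_h$ is $\mathcal C=\bigoplus_v\mathcal C(v)$, with differential $\partial=\partial_0+\partial_1$. Here $\partial_1$ maps $\mathcal C(v)$ into the sum of the $\mathcal C(w)$ over the lower neighbors $w$ of $v$. Since $\F$ is a field, each $(\mathcal C(v),\partial_0)$ has a contraction onto its homology. This consists of chain maps $\iota:\mathcal H_*(v)\to\mathcal C(v)$ and $\pi:\mathcal C(v)\to\mathcal H_*(v)$, and a map $\eta$ of degree one on $\mathcal C(v)$, such that
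\[
\pi\iota=\mathrm{id},\qquad \mathrm{id}-\iota\pi=\partial_0\eta+\eta\partial_0,\qquad \eta^2=0,\quad\eta\iota=0,\quad\pi\eta=0.
\]
Up to translation and dilation there are finitely many lower stars. Fix a contraction and a basis of the homology for each of them.

The map $\partial_1\eta$ is nilpotent because it strictly lowers levels. In this situation the homological perturbation lemma \cite{G72} states that
\[
\partial'=\sum_{n\ge0}(-1)^n\pi(\partial_1\eta)^n\partial_1\iota
\]
is a differential on $\mathcal H=\bigoplus_v\mathcal H_*(v)$, and that $(\mathcal C,\partial)$ contracts onto $(\mathcal H,\partial')$ by maps which are signed sums of compositions of $\iota,\pi,\eta$ and $\partial_1$. None of these maps raises levels. So the two complexes have the same barcode, when $\mathcal H_*(v)$ is given the level $X(v)$.

The block of $\partial'$ from $\mathcal H_*(v)$ to $\mathcal H_*(w)$ is a sum over the descending paths from $v$ to $w$. The contribution of a path is determined by the lower stars of its vertices. Let $M$ be the matrix of $\partial'$ from degree $k+1$ to degree $k$, and let
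\[
\chi(v)=\sum_{j=0}^k(-1)^{k-j}\dim\mathcal H_j(v).
\]
The homology of $(\mathcal H,\partial')$ is that of a point, so $\rank M=\sum_v\chi(v)-(-1)^k$. By \eqref{rank},
\begin{equation}\label{morse}
N_k(X_h,\eps)=\sum_v\chi(v)-(-1)^k-\rho_\eps(\widetilde M).
\end{equation}

Step 2. Tile $\R^d$ by the blocks $Q=z+[0,Rh]^d$, $z\in Rh\Z^d$. Call a vertex of $Q$ \emph{deep} if its distance from $\partial Q$ exceeds $\ell h$. A path with at most $\ell$ steps from a deep vertex visits only interior vertices of $Q$, whose stars lie in $Q$. Define $M_Q$ in the same way as $M$, with columns only at the deep vertices of $Q$, rows only at its interior vertices, and contributions only from paths with at most $\ell$ steps. Put
\[
F_Q=\sum_{v\text{ deep in }Q}\chi(v)-\rho_\eps(\widetilde M_Q).
\]
This definition makes sense for every block, whether or not it lies in $D$.

The value of $F_Q$ is determined by the ordering of the values of $Y_z$ on $\{0,\dots,R\}^d$ and by the comparison of their differences with $T$. Hence $F_Q=F(p_z,U_z)$ for a Borel function $F$ which does not depend on $h$ or $z$. We set $F=0$ when there are ties. The number $|F_Q|$ is at most $C$ times the number of deep critical vertices of $Q$. Therefore $|F|\le CR^d$, and Lemma \ref{lem:steep} shows that $F(p,u)=0$ if $\|p\|>2\|u\|$.

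Step 3. Let $n_1$ be the number of critical vertices of $\mathscr T_h$ which are not deep in any block $Q\subset D$. Let $n_2$ be the number of vertices of $\mathscr T_h$ which start a descending path with $\ell$ steps and drop at most $\eps$. Compare $\widetilde M$ with the block diagonal matrix $\bigoplus_{Q\subset D}\widetilde M_Q$, padded with zeros.

Consider a column at a vertex counted by neither $n_1$ nor $n_2$. In this column the two matrices differ only by the contributions of paths with more than $\ell$ steps. These paths have drop greater than $\eps$, so the differences have valuation greater than $\eps$. By \eqref{morse} and (R1)--(R3),
\[
\Big|N_k(X_h,\eps)-\sum_{Q\subset D}F_Q\Big|\le1+C(n_1+n_2).
\]
By \eqref{crit}, \eqref{count} and Corollary \ref{cor:path}, for large $T$,
\[
\E n_1\le C(\ell/R+Rh+h\sigma_h)\Phi(h),\qquad
\E n_2\le Ch^{-d}e^{-T^2}=C\sigma_h^de^{-T^2}\Phi(h).
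\]

Step 4. Let $z(x)$ be the lower corner of the block containing $x$. At most $C(Rh)^{1-d}$ blocks meet $D$ without lying in it, and $\E|F_Q|\le CR^d\sigma_h^{-d}$ as in \eqref{crit}. Hence
\[
\E\Big|\sum_{Q\subset D}F_Q-\Phi(h)\,\sigma_h^d\int_DR^{-d}F(p_{z(x)},U_{z(x)})\,dx\Big|\le CRh\,\Phi(h).
\]
Take $m$ so large that $R\le\omega_h^{-\kappa}$, and apply Proposition \ref{prop:LLN} to $F/(CR^d)$. We obtain a number $a_T$ for which the expectation in the statement is at most
\[
C\big(\Phi(h)^{-1}+\ell/R+Rh+h\sigma_h+\omega_h^\kappa+\sigma_h^de^{-T^2}\big).
\]
Here $\ell/R\le T^{-\gamma-1}$. Since $\omega_h\le T^{-m}$, the first, third, fourth and fifth terms are at most $T^{-\gamma-1}$ if $m$ is large enough. The last term is at most $T^{4md}e^{-T^2}\le CT^{-\gamma-1}$.
\end{proof}

\section{Asymptotics of short bars}

Before passing to the limit, we prove a lower bound which will show that the limit is not zero. We use three standard facts about centered Gaussian processes, which can be found in \cite{LS01}.
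\begin{enumerate}
\item[(G1)] If $\psi$ has Cameron--Martin norm at most $b$ for $Y$, then $\P\{\sup|Y-\psi|\le u\}\ge e^{-b^2/2}\,\P\{\sup|Y|\le u\}$.
\item[(G2)] (Khatri, \v Sid\'ak) If $\zeta$ and $Y$ are jointly Gaussian, then for any bounds $u$ and $u(y)$, the events $\{|\zeta|\le u\}$ and $\{|Y(y)|\le u(y)\text{ for all }y\}$ are nonnegatively correlated.
\item[(G3)] (Talagrand) If $Y(0)=0$ and $\E(Y(y)-Y(y'))^2\le b|y-y'|^a$ on $[0,1]^d$, with $a>0$, then $\P\{\sup|Y|\le1/4\}$ is at least a positive constant depending only on $a,b$ and $d$.
\end{enumerate}

\begin{lemma}\label{lem:lower}
For all small $\eps$, we have $\E N_k(X,\eps)\ge c\Psi(\eps)$.
\end{lemma}

\begin{proof}
Fix a round $k$-sphere $S\subset(0,1)^d$. Let $\psi$ be a multiple of $\operatorname{dist}(\cdot,S)$, so large that $\{\psi\le10\}$ lies in $(0,1)^d$ and retracts onto $S$. Take $h=\eps^{1/H}$. Then $D$ contains $\lfloor1/h\rfloor^d$ nonoverlapping cubes $Q=z+h[0,1]^d$. Call $Q$ \emph{good} if $|Y_z-\psi+\psi(0)|<1$ on $[0,1]^d$. For a good cube there is an integer $j$ such that
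\[
j-1+\psi(y)<\eps^{-1}X(z+hy)<j+2+\psi(y),\qquad y\in[0,1]^d.
\]
These inequalities remain true, for all good cubes, when $X$ is replaced by a sufficiently fine PL interpolation $g$. We may also assume that $\sup_D|g-X|\le\eps$.

For $u\le j+9$, the set $Q\cap\{g\le u\eps\}$ lies in the rescaled copy of $\{\psi<10\}$, so it is a union of components of $\{g\le u\eps\}$. It is empty for $u\le j-1$. For $j+2\le u\le j+9$ it contains the rescaled copy of $S$, whose homology class is nonzero. Up to the level $(j+9)\eps$, the good cubes with a given $j$ thus contribute separate direct summands to the persistence module of $g$. Each summand has a bar of degree $k$ which is born in $((j-1)\eps,(j+2)\eps]$ and is alive at $(j+9)\eps$. A bar of $g$ has this property for at most three values of $j$. By \eqref{stab},
\[
N_k(X,\eps)\ge N_k(g,3\eps)\ge\tfrac13\#\{\text{good cubes}\}-1.
\]

It remains to prove that a cube is good with probability at least $c\sigma_h^{-d}$. Real functions with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$ are dense in $C([0,1]^d)$, because a measure annihilating them has zero Fourier transform. Choose such a function $\psi_1$ with $|\psi_1-\psi|<1/4$ on $[0,1]^d$. The squared Cameron--Martin norm of $\psi_1-\psi_1(0)$ for $Y_z$ is at most $C\int|\widehat\psi_1|^2/f_h$, which is bounded for small $h$ by \eqref{fh}. By (G1) and (G2),
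\[
\P\{Q\text{ is good}\}\ge c\,\P\Big\{\sup_{[0,1]^d}|Y_z|\le\tfrac12\Big\}
\ge c\,\P\Big\{\sup_{[0,1]^d}|U_z|\le\tfrac14\Big\}\prod_{i=1}^d\P\Big\{|p_{z,i}|\le\tfrac1{4d}\Big\}.
\]
Each factor of the product is at least $c/\sigma_h$ by Lemma \ref{lem:cov}(i). For $y,y'\in[0,1]^d$, we have $|m_y-m_{y'}|^2\le C|y-y'|^H\min(|\xi|^4,|\xi|^H)$. By \eqref{fh} and \eqref{L1}, $\E(U_z(y)-U_z(y'))^2\le C|y-y'|^H$ uniformly in $h$. Now apply (G3).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{X} and \eqref{f}, and let $0\le k\le d-1$. There are a constant $0<c_k<\infty$, depending only on $d,H,A,k$ and $\F$, and an exponent $\kappa>0$ such that the following hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] If $0<H<1$, then $\eps^{d/H}N_k(X,\eps)=c_k+O(\eps^\kappa)$ a.s.\ and in $L^1(\P)$.
\smallskip
\item[(ii)] If $H=1$, then $\eps^d(\log(1/\eps))^{d/2}N_k(X,\eps)=c_k+O((\log(1/\eps))^{-\kappa})$ in $L^1(\P)$.
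\smallskip
\item[(iii)] If $1<H<2$, then $\eps^{d(2-H)/H}N_k(X,\eps)=c_kL+O(\eps^\kappa)$ a.s.\ and in $L^1(\P)$, where $L$ is the local time of $\nabla X$ at $0$ on $D$.
\end{enumerate}
In the almost sure statements the implied constants are random.
\end{theorem}

\begin{proof}
Write $Z(\eps)=N_k(X,\eps)/\Psi(\eps)$ and $r=\eps^{1/H}$. Let $T$ be a large power of $2$, and suppose that
\begin{equation}\label{range}
T^{-3m}\le\omega_r\le T^{-2m}.
\end{equation}
Among the reciprocals of integers, let $h_+$ be the largest with $(T+C_0\sqrt T)h_+^H\le\eps$, and let $h_-$ be the smallest with $(T-C_0\sqrt T)h_-^H\ge\eps$. Then $h_\pm=rT^{-1/H}(1+O(T^{-1/2}))$. It follows that
\[
T^{-4m}\le\omega_{h_\pm}\le T^{-m},\qquad \Phi(h_\pm)=T^\gamma\Psi(\eps)\big(1+O(T^{-1/2})\big).
\]
For $H=1$, we have used here that $\log(1/h_\pm)=\log(1/r)+O(\log T)$ and $\log(1/r)\ge T^{2m}$. By Proposition \ref{prop:ref},
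\[
N_k(X_{h_-},Th_-^H)-B_-\le N_k(X,\eps)\le N_k(X_{h_+},Th_+^H)+B_+,
\]
where $\E B_\pm\le Ce^{-cT}\Phi(h_\pm)$. Put $c(T)=T^\gamma a_T$. Applying Proposition \ref{prop:lattice} on both sides gives
\begin{equation}\label{ZT}
\E|Z(\eps)-c(T)\Lambda|\le CT^{-1/2}(1+|c(T)|).
\end{equation}

The ranges \eqref{range} for $T$ and $2T$ overlap. Choosing $\eps$ in both and recalling that $\E\Lambda>0$, we get
\[
|c(2T)-c(T)|\le CT^{-1/2}\big(1+|c(T)|+|c(2T)|\big).
\]
Since $\sum T^{-1/2}$ converges over the powers of $2$, the sequence $c(T)$ is bounded. It then converges to a limit $c_k$, with $|c(T)-c_k|\le CT^{-1/2}$. Like $a_T$, the limit depends only on $f_0,k$ and $\F$. Every small $\eps$ satisfies \eqref{range} for some $T$, so \eqref{ZT} yields
\[
\E|Z(\eps)-c_k\Lambda|\le C\omega_r^{1/(6m)}.
\]
This proves the three statements in $L^1(\P)$, and Lemma \ref{lem:lower} shows that $c_k>0$.

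If $H\ne1$, the last bound is $C\eps^{2b}$ with $b=1/(12mH)$. Let $\eps_n=n^{-2/b}$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $|Z(\eps_n)-c_k\Lambda|\le\eps_n^b$ for all large $n$. The function $N_k(X,\cdot)$ is monotone, and $\Psi(\eps_{n+1})/\Psi(\eps_n)=1+O(\eps_n^{b/2})$. The almost sure statements follow with $\kappa=b/2$.
\end{proof}

Theorem \ref{thm:main} determines when the total persistence is finite. Let $\lambda_1,\lambda_2,\dots$ be the lengths of the finite bars of $X$ in degree $k$, and put
\[
\zeta_k(q)=\sum_i\lambda_i^q=q\int_0^\infty\eps^{q-1}N_k(X,\eps)\,d\eps,\qquad q>0.
\]
For processes of one variable, the expectation of this sum was studied in \cite{P21}.

\begin{corollary}\label{cor:total}
Under the assumptions of Theorem \ref{thm:main}, the following hold a.s.
\begin{enumerate}
\item[(i)] Suppose that $H<1$, or that $H>1$ and $\nabla X$ has a zero in $D$. Then $\zeta_k(q)<\infty$ if and only if $q>\gamma=d\min(1,2-H)/H$. Moreover, $\zeta_k$ extends meromorphically to $\operatorname{Re}q>\gamma-\kappa$. Its only pole there is a simple pole at $\gamma$, with residue $\gamma c_k\Lambda$.
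\item[(ii)] Suppose that $H=1$. Then $\zeta_k(q)$ is finite for $q>d$ and infinite for $q<d$, and $\zeta_k(d)$ is finite if and only if $d\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $N_k(X,\eps)=0$ for $\eps>2\sup_D|X|$, only small $\eps$ matter. In (i), we have $N_k(X,\eps)=c_k\Lambda\eps^{-\gamma}+O(\eps^{-\gamma+\kappa})$, and $\Lambda>0$ by Theorem \ref{thm:pos}. Integration gives the result.

For (ii), fix a small $\eps_0$. If $\int_0^{\eps_0}\eps^{q-1}\Psi(\eps)\,d\eps$ is finite, then $\int_0^{\eps_0}\eps^{q-1}N_k(X,\eps)\,d\eps$ has finite mean. Otherwise, Theorem \ref{thm:main}(ii) gives
\[
\int_\delta^{\eps_0}\eps^{q-1}N_k(X,\eps)\,d\eps\Big/\int_\delta^{\eps_0}\eps^{q-1}\Psi(\eps)\,d\eps\to c_k
\quad\text{in }L^1(\P)\text{ as }\delta\to0,
\]
so $\zeta_k(q)=\infty$ a.s. Finally, $\int_0^{\eps_0}\eps^{q-d-1}(\log(1/\eps))^{-d/2}d\eps$ converges exactly when $q>d$, or $q=d\ge3$.
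\end{proof}

Our proof does not give the numerical values of the constants $c_k$, and it does not give almost sure convergence when $H=1$. The borderline case $H=2$, in which the second differences of $X$ are logarithmically correlated, is also not covered. It would be interesting to find the limit law of $N_k(X,\eps)$ in that case.

\end{document}
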